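\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\hf}{\frac12}
\newcommand{\ainf}{a_\infty}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathfrak F}
\newcommand{\A}{\mathsf A}
\newcommand{\Q}{\mathsf Q}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Bloch-Okounkov functions of integral weights]
{The Bloch-Okounkov correlation functions of arbitrary integral weights}
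\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bloch-Okounkov $n$-point function is a trace on a level one module of
$\widehat{\gl}_\infty$. At negative levels, Cheng, Taylor and Wang treated the
modules occurring in a bosonic Fock space by a reduction to level $-1$. We treat
the irreducible module of every integral highest weight. We express all its
$n$-point functions by theta functions and partial theta series. We determine the
exact order of its $q$-dimension as $q\to1$ from the Robinson-Schensted shape of
the highest weight, and we compute the limits of its normalized $n$-point
functions. As a consequence we find precisely which of these modules admit a
reduction to level $-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The $n$-point function of Bloch and Okounkov \cite{BO} (see also \cite{Ok}) is
the trace of $q^{L_0}\A(t_1)\cdots\A(t_n)$ on a level one module of
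$\ainf=\widehat{\gl}_\infty$, where $\A(t)$ is a generating series of diagonal
matrices. It has a closed expression in theta functions. The same trace is defined
on other highest weight modules, and for $n=0$ it is the $q$-dimension. Integrable
modules were studied in \cite{CW,TW}. Cheng, Taylor and Wang \cite{CTW} then
considered the modules of level $-l$ which occur in the Fock space of $l$ pairs of
bosonic ghosts. They reduced these to level $-1$ by Howe duality, computed the
functions of level $-1$ for $n\le2$, and left general $n$ open.

Howe duality accounts for few of the modules of negative level. For example, it
produces no highest weight with two negative labels.

\subsection{}
In this paper we study the $n$-point functions $\mathfrak A_\La$ and the
$q$-dimension $\Q_\La$ of the irreducible $\ainf$-module $L(\La)$, where $\La$ is
any finite integer combination of fundamental weights. Let $c$ be the level. The
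sequence $\mu=\La+\rho$ is strictly decreasing apart from finitely many terms.
Define a partition $\kappa$ by letting $\kappa_k+\kappa_{k+1}+\cdots$ be the least
number of terms that must be deleted from $\mu$ to leave a union of $k$ strictly
decreasing sequences. Put $r=|\kappa|$ and $s=r+c$.

We first give a determinantal formula for $\mathfrak A_\La$, valid for all $n$ and
all $\La$ (Theorem~\ref{th:npt}). It involves finitely many Kazhdan-Lusztig
coefficients, and it writes $\mathfrak A_\La$ as a finite sum of products of theta
quotients and partial theta series.

There is heavy cancellation in this formula. Our main result,
Theorem~\ref{th:main}, determines exactly how much. For $q=e^{-v}$ and $v\to0+$,
\begin{equation}\label{eq:main}
\Q_\La(q)\sim C_\La\,\frac{v^{\omega}}{(q)_\infty^{s+2r}},\qquad
\omega=\binom s2+\binom r2+\sum_{k\ge1}\binom{\kappa_k}2,
\end{equation}
where $C_\La$ is a positive rational number. Thus the effective central charge of
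$L(\La)$ is $c+3r$, and already at level $-1$ every $r\ge1$ occurs. The integers
$r$ and $s$ also govern the limits of all the $n$-point functions
(Theorem~\ref{th:limit}): for nonzero real $u_j$,
\begin{equation}\label{eq:limit}
\lim_{v\to0+}(\ii v)^n\,
\frac{\mathfrak A_\La(q;e^{\ii vu_1},\dots,e^{\ii vu_n})}{\Q_\La(q)}
=\prod_{j=1}^n\frac{\pi(s-r\cosh\pi u_j)}{\sinh\pi u_j}.
\end{equation}

Finally we obtain the exact range of the reduction in
\cite[Theorems 2.5 and 2.7]{CTW}. At level $-l$, the functions of $L(\La)$ are
finite combinations of $l$-fold products of functions of Fock modules of level $-1$
if and only if $r=l$ (Theorem~\ref{th:iff}). This class contains the
$\ainf$-modules of \cite{CTW} and all the modules $L(-\La_{i_1}-\cdots-\La_{i_l})$.

We do not treat non-integral weights or the classical subalgebras of $\ainf$. In
general our partial theta series are multiple sums, and we do not know whether they
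can always be reduced to single sums.

\subsection{}
Characters of special families of these modules were found in
\cite{AFMO,FKRW,KR}. Determinants of partial theta series similar to ours count
plane partitions with a pit \cite{BFM}. Obtaining partial theta series by summing
residues is a standard device for Jacobi forms of negative index \cite{BRZ}.
Kazhdan-Lusztig theory in infinite rank \cite{CP,N} expresses $\ch L(\La)$ through
infinitely many coefficients. We reduce to finitely many by a property of two-sided
cells, which also lies behind vanishing results for Kazhdan-Lusztig immanants
(cf.\ \cite{RS}). Formula \eqref{eq:main} is an infinite rank analogue of Joseph's
determination of Gelfand-Kirillov dimensions (cf.\ \cite{J}), and our use of
translation functors and Weyl group representations is modeled on his. At
$\La=\La_0$, formula \eqref{eq:limit} reflects the limit shape of random
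partitions \cite{V} (cf.\ also \cite{EO}).

\subsection{}
Section~\ref{sec:char} proves a character formula, and Section~\ref{sec:npt}
derives the $n$-point functions from it. The asymptotic formulas and the criterion
for reduction to level $-1$ are proved in Section~\ref{sec:asy}.

\subsection{Notations}
We put $\I=\hf+\Z$, $\ii=\sqrt{-1}$ and $(a)_\infty=\prod_{k\ge0}(1-aq^k)$.
The symbol $\one(\cdot)$ is the indicator of a condition, $[z^h]$ extracts the
coefficient of $z^h$, and $\Delta$ is the Vandermonde product. A contour integral
$\oint$ is always taken against $dz/2\pi\ii z$ in each variable $z$. We write
$X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$.

\section{The $\ainf$-character formulas}\label{sec:char}

\subsection{Lie algebra $\ainf$}
We label rows and columns by $\I$, so that our matrix unit $E_{pp'}$ is
$E_{p+\hf,p'+\hf}$ in \cite{CTW}. The Lie algebra $\ainf$ is the central extension
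by $\C C$ of the algebra of matrices with finitely many nonzero diagonals, with
cocycle $\tr([J,X]Y)$ for $J=\sum_{p<0}E_{pp}$. The fundamental weights $\La_i$,
$i\in\Z$, satisfy $\La_i(C)=1$ and $\La_i(E_{pp})=\one(p<i)-\one(p<0)$. Put
$\varepsilon_p=\La_{p+\hf}-\La_{p-\hf}$. For a weight $\nu$ let
$\nu_p=\nu(E_{pp})$ and $\deg\nu=\sum_pp\nu_p$. The character of a module $L$ is
$\ch L=\sum_\nu\dim L_\nu\prod_px_p^{\nu_p}$. We put $\deg x_p=p$, and work with
series that have finitely many terms below any given degree.

Let
\[
E(z)=\prod_{p>0}(1-x_p/z)(1-z/x_{-p})=\sum_{k\in\Z}e_kz^k .
\]
The zeros of $E$ are the $x_p$, and $R_p:=1/(x_pE'(x_p))$ is given by
\begin{equation}\label{eq:R}
R_p=(-1)^{p-\hf}\prod_{0<i<p}\frac{x_p}{x_i}\prod_{p<i<0}\frac{x_i}{x_p}
\prod_{m\ge1}\frac1{(1-x_{p+m}/x_p)(1-x_p/x_{p-m})}.
\end{equation}
The series $e_k$ and $R_p$ begin in degrees $k^2/2$ and $p^2/2-1/8$. For
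$S\subset\I$ bounded below and $h,a\in\Z$, put
\[
H_S(a)=\sum_{p\in S}R_px_p^a,\qquad K_S(h,a)=\sum_{m\ge1}e_{h+m}H_S(a+m).
\]
The \emph{$M$-truncations} of these series are defined in the same way, using only
the variables $x_p$ with $|p|<M$.

The fermionic Fock space is $\bigoplus_kL(\La_k)$, and $\ch L(\La_k)=(-1)^ke_{-k}$.
For $i\in\Z$, let $\F^{-1}[i]$ be the Fock space of one pair of bosonic ghosts,
twisted by the automorphism of $\ainf$ that shifts indices by $i$. Its vacuum has
weight $-\La_i$, and it is a polynomial algebra on generators of weights
$\sgn(p-i)\varepsilon_p$, $p\in\I$. The eigenspaces $\F^{-1}[i]_{(a)}$ of the
charge $\sum_pE_{pp}$ are irreducible \cite{KR}. We call them \emph{bosonic Fock
modules}. As $i$ and $a$ vary, their highest weights run through all
$-\La_{p+\hf}-k\varepsilon_p$ with $p\in\I$, $k\in\Z$.

Expand $1/E(w)$ on a circle which encloses exactly the zeros $x_p$ with $p>i$. The
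result is $(-1)^i\ch\F^{-1}[i]$ with every $x_p$ replaced by $x_p/w$. The residue
theorem, applied to the $M$-truncation with $M\to\infty$, therefore gives
\begin{equation}\label{eq:H}
H_{\{p>i\}}(a)=\oint\frac{w^a}{E(w)}=(-1)^i\ch\F^{-1}[i]_{(a)}.
\end{equation}

\subsection{The shape of a weight}
Fix a finite sum $\La=\sum_i\ell_i\La_i$ with $\ell_i\in\Z$. Its level is
$c=\sum_i\ell_i$. Put
\[
\mu_p=\sum_{i>p}\ell_i-p-\tfrac12,\qquad p\in\I .
\]
Choose an even $d>0$ so large that $\ell_i=0$ for $|i|>d$, and that
\[
\mu_p\in\HH:=\{-d,\dots,d+c-1\}\quad\text{for }|p|<d .
\]
Divide $\I$ into $I_-=\{p<-d\}$, $I_0=\{|p|<d\}$ and $I_+=\{p>d\}$. On $I_-$ the
sequence $\mu$ lists the integers above $\HH$ in decreasing order, and on $I_+$ it
lists those below $\HH$.

Let $\kappa_0\ge\kappa_1\ge\cdots$ be the column lengths of the Robinson-Schensted
tableau of the word $(\mu_p)_{p\in I_0}$. By Greene's theorem (see \cite{LLT}),
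$\kappa_0+\cdots+\kappa_{k-1}$ is the largest size of a union of $k$ strictly
decreasing subwords. So $\kappa=(\kappa_1,\kappa_2,\dots)$ is the partition of the
Introduction. We call it the \emph{shape} of $\La$. We have $r=2d-\kappa_0$ and
$s=|\HH|-\kappa_0\ge0$.

\begin{lem}\label{lem:free}
The module $L(\La)$ is a subquotient of a tensor product of $s$ modules $L(\La_k)$
and $r$ bosonic Fock modules.
\end{lem}

\begin{proof}
Choose $P\subset\I$ with $|P|=r$ such that $\mu$ is strictly decreasing off $P$.
Put $\La^+=\La+\sum_{p\in P}(\La_{p+\hf}+k_p\varepsilon_p)$. If $p<p'$ are
consecutive elements of $\I\setminus P$, the labels of $\La^+$ between $p$ and $p'$
have sum $\mu_p-\mu_{p'}-1\ge0$. The integers $k_p$ can be chosen to distribute
these sums arbitrarily among the labels. So we can make $\La^+$ dominant, and then
it is a sum of $s$ fundamental weights. The product of highest weight vectors in
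the corresponding tensor product has weight $\La$.
\end{proof}

In particular the graded pieces of $L(\La)$ are finite-dimensional.

\subsection{A determinant identity}
In this subsection all series are $M$-truncated, $M>|c|$, and $p,j$ run through
$\I\cap(-M,M)$ in increasing order. Put
\[
D_M=\prod_{p<0}x_p^{c}\cdot\det\big(x_p^{-j-\hf}\big),\qquad
\mathcal L_m(g)=\sum_pR_px_p^mg(x_p).
\]
By Lagrange interpolation, the Laurent polynomial with exponents in $[-M,M-1]$
which agrees with a function $g$ at all the $x_p$ is
\begin{equation}\label{eq:lag}
\hat g(z)=\sum_pg(x_p)R_p\frac{x_pE(z)}{z-x_p}
=E(z)\sum_{m\ge1}\mathcal L_m(g)z^{-m}.
\end{equation}

\begin{lem}\label{lem:det}
Let the $g_j$ be Laurent polynomials with exponents in $[-M,M+\max(c,0)-1]$. Then
$\det(g_j(x_p))/D_M=(-1)^{Mc}\det\mathcal M$. Here the columns of $\mathcal M$
correspond to $z^{c-1}E,\dots,zE,E$ (if $c>0$) followed by the $g_j$. Its rows are
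the functionals $\mathcal L_1,\dots,\mathcal L_{-c}$ (if $c<0$) followed by
$[z^{M+c-1}],\dots,[z^{-M}]$.
\end{lem}

\begin{proof}
The leading coefficient of $E$ is $e_M=(-1)^M\prod_{p<0}x_p^{-1}$. The ratio
$X=\det(g_j(x_p))/\det(x_p^{-j-\hf})$ is the determinant of the coefficient matrix
of the $\hat g_j$. We must show that $\det\mathcal M=e_M^cX$.

If $c\ge0$, each $g_j-\hat g_j$ is a combination of $z^{c-1}E,\dots,E$. The first
$c$ rows of these $c$ columns form a triangular matrix with diagonal entries $e_M$.
If $c<0$, then $g_j=\hat g_j$. By \eqref{eq:lag}, $[z^{M-m}]\hat g$ is
$e_M\mathcal L_m(g)$ plus a combination of the $\mathcal L_{m'}(g)$ with $m'<m$.
The claim follows in both cases.
\end{proof}

The last triangular relation also shows that $\mathcal L_m(z^a)=0$ for $m\ge1$ and
$-M\le a<M-m$.

\subsection{The Kazhdan-Lusztig coefficients}
Let $W_M$ be the symmetric group of $\I\cap(-M,M)$, and $W=\bigcup_MW_M$. The
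Kazhdan-Lusztig bases $C'_x=\sum_{\sigma\le x}P_{\sigma,x}(1)\sigma$ of the rings
$\Z W_M$ \cite{KL} are compatible and give a basis of $\Z W$. We use two known
facts.
\begin{itemize}
\item[(a)] For a simple transposition $\tau$, the space $(1+\tau)\C W$ is spanned
by the $C'_x$ with $\tau x<x$, and similarly on the right \cite{KL}.
\item[(b)] For each $k$, the $C'_x$ such that $x\in W_M$ has no increasing
subsequence of length $k$ span a two-sided ideal of $\C W_M$. This holds because
the two-sided cell order is the dominance order on Robinson-Schensted shapes
(see \cite{G}).
\end{itemize}

Define $y\in W_d$ by requiring, for $p<p'$, that $y^{-1}(p)>y^{-1}(p')$ if and only
if $\mu_p\le\mu_{p'}$. It is the longest element for which $y^{-1}\mu$ is weakly
decreasing. Let $\varphi:\Z W\to\Z$ extract the coefficient of $C'_y$, and put
$f(\sigma)=\sgn(\sigma)\varphi(\sigma y)$.

For $M\ge d$, the highest weight vector of $L(\La)$ generates an irreducible module
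$L_M(\La)$ over the subalgebra $\gl_{2M}$ with indices $|p|<M$, whose diagonal
units are $E_{pp}+\one(p<0)C$. These modules exhaust $L(\La)$. The Kazhdan-Lusztig
conjecture, proved by Beilinson-Bernstein and Brylinski-Kashiwara, and translation
to the walls (see \cite[Chapters 7, 8]{H}) give
\begin{equation}\label{eq:KL}
\ch L_M(\La)=\frac{N_M}{D_M},\qquad
N_M=\sum_{\sigma\in W_M}\sgn(\sigma)f(\sigma)\prod_{|j|<M}x_{\sigma(j)}^{\mu_j}.
\end{equation}

\begin{lem}\label{lem:f}
\begin{itemize}
\item[(i)] The function $f$ is invariant under left and right multiplication by
permutations of $I_-$ and of $I_+$.
\item[(ii)] If $\tau_1,\dots,\tau_N$ are disjoint transpositions and $N>r$, then
for every $\sigma\in W$
\[
\sum_{T\subset\{1,\dots,N\}}(-1)^{|T|}f\Big(\sigma\prod_{b\in T}\tau_b\Big)=0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
A simple transposition $\tau$ of $I_\pm$ commutes with $y$ and is not a descent of
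$y$. By (a), $\varphi$ kills $(1+\tau)\sigma y$ and
$\sigma(1+\tau)y=\sigma y(1+\tau)$. This proves (i).

The sum in (ii) is $\pm\varphi(\sigma\prod_b(1+\tau_b)\,y)$. For large $M$, the
product $\prod_b(1+\tau_b)$ is conjugate under $W_M$ to $C'_x$, where $x$ is a
product of $N$ disjoint simple transpositions. The longest increasing subsequences
of $x$ and $y$ have lengths $2M-N$ and $2M-r$. Now apply (b).
\end{proof}

Write $I_j=\{j\}$ for $j\in I_0$. The \emph{table} of $\sigma\in W$ is the matrix
\[
A(\sigma)_{ji}=|\sigma(I_j)\cap I_i|,\qquad j\in\{-\}\cup I_0,\quad
i\in I_0\cup\{+\}.
\]
It lies in the set $\mathcal T$ of nonnegative integer matrices of this format in
which every row and every column indexed by $I_0$ has sum at most $1$. Let $|A|$ be
the sum of the entries of $A$, and let $\binom AB=\prod\binom{A_{ji}}{B_{ji}}$.

\begin{prop}\label{prop:newton}
There are integers $m_B$ such that, for all $\sigma\in W$,
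\[
f(\sigma)=\sum_{B\in\mathcal T,\ |B|\le r}m_B\binom{A(\sigma)}B .
\]
\end{prop}

\begin{proof}
As many points enter $I_-$ under $\sigma$ as leave it. This gives
$|\sigma(I_+)\cap I_-|=|A(\sigma)|-2d$. So the table determines
$|\sigma(I_j)\cap I_i|$ for all $i\ne j$ in $\{\pm\}\cup I_0$, and
$A\in\mathcal T$ is the table of a permutation exactly when $|A|\ge2d$. These
numbers determine the double coset of $\sigma$ in Lemma~\ref{lem:f}(i). Hence $f$
is a function of the table.

Let $\nabla^B$ denote the forward difference of multi-order $B$. Suppose that
$A,A+B\in\mathcal T$, $|A|\ge2d$ and $N=|B|>r$. Take $\sigma$ with table $A+B$.
Choose distinct points $j_1,\dots,j_N$, of which $B_{ji}$ lie in
$I_j\cap\sigma^{-1}(I_i)$, and distinct points $j_1',\dots,j_N'$ in
$I_+\cap\sigma^{-1}(I_-)$. Right multiplication by the transposition $(j_b\,j_b')$
lowers by one the entry that counts $j_b$, and changes no other entry. So
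Lemma~\ref{lem:f}(ii) says that $\nabla^Bf(A)=0$.

In particular, when the other entries are fixed, $f$ is a polynomial of degree at
most $r$ in $A_{-+}$. Use these polynomials to extend $f$ to an integer-valued
function on $\mathcal T$. For $|B|>r$ the identity $\nabla^Bf(A)=0$ holds when
$A_{-+}$ is large, so it holds at $A=0$. Newton's interpolation formula now gives
the result, with $m_B=\nabla^Bf(0)$.
\end{proof}

The proof computes the $m_B$ from finitely many values of $f$.

\subsection{The character of an $\ainf$-module of level $c$}
Let $B\in\mathcal T$. To $j\in I_0$ attach the symbol $(I_i,\mu_j)$ if $B_{ji}=1$,
and the symbol $z^{\mu_j}$ if row $j$ of $B$ is zero. Let $T_1,\dots,T_k$ be a list
in which each $I_i$ occurs $B_{-i}$ times. For integers $h_1,\dots,h_k$ define a
square matrix $\mathcal M_B(h_1,\dots,h_k)$ as follows. Its columns are, in order,
\[
z^{c-1}E,\dots,E\ \ (\text{if }c>0);\quad\text{the symbols of the }j\in I_0;\quad
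(T_1,h_1),\dots,(T_k,h_k).
\]
Its rows are, in order,
\[
\mathcal L_1,\dots,\mathcal L_{-c}\ \ (\text{if }c<0);\quad
[z^{d+c-1}],\dots,[z^{-d}];\quad[z^{h_1}],\dots,[z^{h_k}].
\]
Its entries are
\[
\begin{array}{c|ccc}
 & z^mE & (S,a) & z^a\\ \hline
\mathcal L_m & & H_S(a+m) & 0\\
{[z^h]} & e_{h-m} & K_S(h,a) & \delta_{ha}
\end{array}
\]

\begin{thm}\label{th:char}
We have
\begin{equation}\label{eq:char}
\ch L(\La)=\sum_{B\in\mathcal T,\ |B|\le r}\frac{m_B}{B_{-+}!}
\sum_{h_1,\dots,h_k\ge d+c}\det\mathcal M_B(h_1,\dots,h_k).
\end{equation}
\end{thm}

\begin{proof}
The number $B_{-+}!\binom{A(\sigma)}B$ is zero unless $\sigma(j)\in I_i$ whenever
$j\in I_0$ and $B_{ji}=1$. In that case it counts the tuples of distinct
$j_1,\dots,j_k\in I_-$ with $\sigma(j_b)\in T_b$. So
Proposition~\ref{prop:newton} gives
\begin{equation}\label{eq:num}
N_M=\sum_B\frac{m_B}{B_{-+}!}\sum_{j_1,\dots,j_k}
\det\big(x_p^{\mu_j}\one(p\in S_j)\big)_{|p|,|j|<M}.
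\end{equation}
Here $S_j=I_i$ if $j\in I_0$ and $B_{ji}=1$, and $S_{j_b}=T_b$. We call these
$|B|$ columns \emph{restricted}. For the other columns $S_j=\I$.

Apply Lemma~\ref{lem:det}, taking for $g_j$ the interpolant \eqref{eq:lag} in a
restricted column and $z^{\mu_j}$ otherwise. The entries are the $M$-truncations of
those displayed above. Move the first $|c|$ columns (if $c>0$) or rows (if $c<0$)
past the next $M-d$. Since $d$ is even, this cancels the sign $(-1)^{Mc}$. Each
unrestricted column $j\in I_\pm$ is now a unit vector with its $1$ on the diagonal.
Delete these columns and their rows. Up to a simultaneous permutation of rows and
columns, what remains is the truncation of $\mathcal M_B(h_1,\dots,h_k)$ with
$h_b=\mu_{j_b}$. The $h_b$ need not be kept distinct, since equal $h_b$ give equal
rows.

It remains to let $M\to\infty$. A term $e_{h+m}R_px_p^{a+m}$ of an entry
$K_S(h,a)$ begins in degree
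\begin{equation}\label{eq:est}
\tfrac12(h+m)^2+\tfrac12p^2-\tfrac18+p(a+m).
\end{equation}
The variables $h,a,m,p$ are bounded below, so $p(a+m)$ is bounded below by a linear
function. Entries $e$ and $H$ contribute parts of \eqref{eq:est}, and the nonzero
entries in row $[z^{h_b}]$ are of the form $e$ or $K$. Hence, when \eqref{eq:char}
is fully expanded, the term with summation variables $\mathbf m$ begins in degree
at least $\delta|\mathbf m|^2-O(1)$, for some $\delta>0$. The same bound holds for
all truncations. So \eqref{eq:char} converges and is the limit of its truncations.
\end{proof}

Each term of $\det\mathcal M_B$ contains $|B|$ factors $H$ and $|B|+c$ factors $e$,
if an entry $K$ is counted as one of each.

\begin{rem}
For $r\ge1$, the weight $\La=(r-1)(\La_{-r}+\La_r)-(2r-1)\La_0$ has level $-1$ and
\[
\mu=(\dots,r,r-1;\ -1,\dots,-r;\ r-2,\dots,-1;\ -r-1,-r-2,\dots).
\]
So $\kappa=(r)$, and $y$ interchanges the two middle blocks. As in
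Lemma~\ref{lem:f}, $\sgn(xy)\varphi(x)$ is a polynomial of degree at most $r$ in
$k=\#\{p<0:x(p)>0\}$. It vanishes for $k<r$ and equals $1$ at $x=y$, so it is
$\binom kr$. For $r=2$ and $S=\{p>0\}$ the computation above gives
\[
\ch L(\La_{-2}-3\La_0+\La_2)=\sum_{h\ge0}\big(H_S(h+1)K_S(h,-1)-H_S(0)K_S(h,h)\big),
\]
and the $q$-dimension is $q^4+3q^5+10q^6+\cdots$.
\end{rem}

\section{The $\ainf$-correlation functions}\label{sec:npt}

\subsection{The $n$-point $\ainf$-functions of level $\pm1$}
As in \cite{BO,CTW}, put
\begin{gather*}
L_0=\sum_ppE_{pp},\qquad\A(t)=\sum_pt^pE_{pp}+\frac C{t^{1/2}-t^{-1/2}},\\
\mathfrak A_\La(q;t_1,\dots,t_n)=\tr_{L(\La)}q^{L_0}\A(t_1)\cdots\A(t_n),\qquad
\Q_\La(q)=\tr_{L(\La)}q^{L_0}.
\end{gather*}
Let $\eps_1,\dots,\eps_n$ be commuting variables with $\eps_j^2=0$. For
$N\subset\{1,\dots,n\}$ write $\eps_N=\prod_{j\in N}\eps_j$ and
$t_N=\prod_{j\in N}t_j$. Then
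\begin{equation}\label{eq:spec}
\mathbf A_\La:=\sum_N\eps_N\mathfrak A_\La\big(q;(t_j)_{j\in N}\big)
=\gamma^c\,\ch L(\La)\big|_{x_p=X_p},
\end{equation}
where
\[
X_p=q^p\exp\sum_j\eps_jt_j^p,\qquad
\gamma=\exp\sum_j\frac{\eps_j}{t_j^{1/2}-t_j^{-1/2}} .
\]
Let $\mathbf e_k$ and $\mathbf H_S(a)$ be the values of $\gamma e_k$ and
$\gamma^{-1}H_S(a)$ at $x_p=X_p$.

Put $\Theta(t)=(t^{1/2}-t^{-1/2})(qt)_\infty(q/t)_\infty(q)_\infty^{-2}$ and
$\Theta^{(k)}=(t\,d/dt)^k\Theta$. The theorem of Bloch and Okounkov \cite{BO,Ok}
says that
\begin{equation}\label{eq:e}
\mathbf e_k=(-1)^kq^{k^2/2}\sum_N\eps_Nt_N^{-k}F(N),
\end{equation}
where $F(\emptyset)=(q)_\infty^{-1}$ and, with $1/k!=0$ for $k<0$,
\[
F(\{1,\dots,b\})=\frac1{(q)_\infty}\sum_{\sigma\in S_b}
\frac{\det\Big(\frac{\Theta^{(j-i+1)}(t_{\sigma(1)}\cdots t_{\sigma(b-j)})}
{(j-i+1)!}\Big)_{i,j=1}^b}
{\prod_{j=1}^b\Theta(t_{\sigma(1)}\cdots t_{\sigma(j)})}.
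\]
For other sets $N$ one relabels the variables.

Define $P_b(t)$ by
\[
\frac{\Theta(te^u)}{\Theta(t)\Theta(e^u)}
=\frac1u+\sum_{b\ge1}P_b(t)\frac{u^{b-1}}{(b-1)!}.
\]
For $b\ge2$ it is regular at $t=1$, and we agree that $P_1(t_\emptyset)=0$. Put
\[
g(N)=-\sum_{N'\subset N}(-1)^{|N\setminus N'|}P_{|N|}(t_{N'}),\qquad
G(N)=\frac1{(q)_\infty^2}\sum_{\Pi}\prod_{N'\in\Pi}g(N'),
\]
where $\Pi$ runs through the set partitions of $N$.

\begin{prop}
We have
\begin{equation}\label{eq:bH}
\mathbf H_S(a)=\sum_{p\in S}(-1)^{p-\hf}q^{\frac{p^2}2-\frac18+ap}
\sum_{N'\subset N}\eps_Nt_N^p\,(p+a)^{|N\setminus N'|}G(N').
\end{equation}
\end{prop}

\begin{proof}
Substitute $x_p=X_p$ in \eqref{eq:R}. Summing a geometric series shows, for either
sign of $p$, that $\gamma^{-1}x_p^a$ times the two finite products equals
\[
q^{\frac{p^2}2-\frac18+ap}
\exp\sum_j\eps_jt_j^p\Big(p+a-\frac{t_j+1}{2(t_j-1)}\Big).
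\]
Taking logarithms, the infinite product equals
\[
\frac1{(q)_\infty^2}\exp\sum_{N\ne\emptyset}\eps_Nt_N^p
\sum_{m,k\ge1}k^{|N|-1}q^{mk}
\Big(\prod_{j\in N}(t_j^m-1)+\prod_{j\in N}(1-t_j^{-m})\Big).
\]
Kronecker's expansion (see \cite[\S3]{Z}) reads
\[
P_b(t)=\delta_{b1}\frac{t+1}{2(t-1)}+\beta_b
-\sum_{m,k\ge1}k^{b-1}q^{mk}\big(t^m+(-1)^bt^{-m}\big),
\]
with constants $\beta_b$ and $\beta_1=0$. The constants cancel in $g(N)$. Hence the
two exponents add up to
$(p+a)\sum_j\eps_jt_j^p+\sum_{N\ne\emptyset}\eps_Nt_N^pg(N)$. Expanding the
exponential gives \eqref{eq:bH}.
\end{proof}

By \eqref{eq:H}, the case $S=\{p>0\}$ gives the functions of level $-1$ considered
in \cite{CTW}, for all $n$.

\subsection{The $n$-point $\ainf$-functions of level $c$}
By a \emph{partial theta series} we mean a sum
\[
\sum_{\mathbf m\in\Z_{\ge0}^k}(-1)^{u_0(\mathbf m)}P(\mathbf m)\,q^{Q(\mathbf m)}
\,t_1^{u_1(\mathbf m)}\cdots t_n^{u_n(\mathbf m)},
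\]
where the $u_j$ are affine, $P$ is a polynomial, and $Q$ is a quadratic polynomial
with $Q(\mathbf m)\ge\delta|\mathbf m|^2-O(1)$ on $\Z_{\ge0}^k$ for some
$\delta>0$. For $0<|q|<1$ it is an entire function of the $\log t_j$.

\begin{thm}\label{th:npt}
For every integral weight $\La$, the function $\mathfrak A_\La(q;t_1,\dots,t_n)$ is
the coefficient of $\eps_1\cdots\eps_n$ in the right-hand side of \eqref{eq:char},
with $e_k$ and $H_S(a)$ replaced by \eqref{eq:e} and \eqref{eq:bH}.

It is a finite sum of terms, each a partial theta series multiplied by at most $s$
factors $F(N)$ and at most $r$ factors $G(N)$. It continues meromorphically to all
values of the $\log t_j$, with poles only where $t_N\in q^{\Z}$ for some
$N\ne\emptyset$.
\end{thm}

\begin{proof}
Each term of \eqref{eq:char} has $|B|+c\le s$ factors $e$ and $|B|\le r$ factors
$H$. So the replacement produces the factor $\gamma^c$ of \eqref{eq:spec}. Every
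summation variable runs over a half-line or takes a single value, and the bound on
$Q$ was obtained from \eqref{eq:est}. The poles are those of $F$ and $G$.
\end{proof}

\section{The $q$-dimension formulas and their asymptotics}\label{sec:asy}

In this section $q=e^{-v}$ with $v\to0+$, and $D=d+r+1$. We shall evaluate
characters at $x_p=q^{\xi_p}$, where $\xi$ lies in the open convex set
\[
U=\{\xi:\ \xi_p=p\ \text{ for }|p|>D,\quad-D<\xi_{-D+\hf}<\cdots<\xi_{D-\hf}<D\}.
\]
The point $\xi^0_p=p$ gives the $q$-dimension. Each of the series $e_k$, $R_p$ has
coefficients of constant sign. For fixed $q$ and $\xi$, their values are
$O(q^{k^2/2})$ and $O(q^{p^2/2})$. So by \eqref{eq:est} the formulas of
Section~\ref{sec:char} converge absolutely on $U$.

\subsection{An asymptotic expansion}
At $\xi^0$ the function $E(z)$ becomes
$\theta(z)=(q)_\infty^{-1}\sum_k(-z)^kq^{k^2/2}$. Jacobi's imaginary transformation
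and triple product give, uniformly for $|\operatorname{Im}\zeta|\le\pi/v$,
\begin{equation}\label{eq:theta}
\theta(q^\zeta)=(q)_\infty^2\,\frac v\pi\,e^{v(\zeta^2-1/4)/2}\cos(\pi\zeta)
\big(1+O(e^{-1/v})\big).
\end{equation}
For $k\in\Z$ and a continuous function $\Omega$ on the circle of radius $q^k$, we
have
\begin{align}
(q)_\infty\oint_{|z|=q^k}\Omega(z)\theta(z)
&=\int_{\operatorname{Im}\alpha=k\sqrt v}\Omega\big(-e^{\ii\sqrt v\alpha}\big)
e^{-\alpha^2/2}\frac{d\alpha}{\sqrt{2\pi}},\label{eq:z}\\
(q)_\infty^2\oint_{|w|=q^k}\frac{\Omega(w)}{\theta(w)}
&=\int_{-\pi/v}^{\pi/v}\Omega(q^\zeta)
\frac{e^{-v(\zeta^2-1/4)/2}}{2\cos\pi\zeta}\big(1+O(e^{-1/v})\big)d\beta,
\label{eq:w}
\end{align}
where $\zeta=k+\ii\beta$. The first identity is checked on powers of $z$, and the
second follows from \eqref{eq:theta}. The kernels on the right are
$O(e^{-|\alpha|^2/2})$ and $O(e^{-\pi|\beta|/2})$, uniformly in $v$.

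\begin{lem}\label{lem:exp}
The function $(q)_\infty^{s+2r}\Q_\La(q)$ has an asymptotic expansion in
$\mathbb Q[[v]]$.
\end{lem}

\begin{proof}
Expand the determinants in \eqref{eq:char}. Write each $e_k$ as
$\oint z^{-k}\theta(z)$ over $|z|=q^{-D}$. A singleton is a difference of two
half-lines, so \eqref{eq:H} writes each $H_S(a)$ through integrals over $|w|=q^i$
with integers $i\ge-d$. The sums over $m$ and $h_b$ become convergent geometric
series in ratios $w/z$. So the contribution of $B$ is a finite sum of integrals
\[
\oint\Omega(z,w)\prod_{a=1}^{|B|+c}\theta(z_a)\prod_{b=1}^{|B|}\theta(w_b)^{-1},
\]
where $\Omega$ is a Laurent polynomial over $\mathbb Q$ divided by a product of
factors $z_a-w_b$.

Multiply by $(q)_\infty^{c+3|B|}$ and apply \eqref{eq:z} and \eqref{eq:w}. On the
contours $\Omega$ is bounded by a power of $1/v$. So the region where some
$|\alpha_a|$ or $|\beta_b|$ exceeds $v^{-1/4}$ contributes less than any power of
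$v$. In the remaining region the $z_a$ tend to $-1$ and the $w_b$ tend to $1$, and
$\Omega$ is holomorphic near this point. Expand $\Omega$ and the factors
$e^{-v(\zeta_b^2-1/4)/2}$ by Taylor's theorem, and integrate termwise. The odd
Gaussian moments vanish, and the moments of $d\beta/\cosh\pi\beta$ are rational. So
we get an expansion in $\mathbb Q[[v]]$.

Finally $s+2r=c+3r$, and $(q)_\infty$ is smaller than any power of $v$. So the
tables with $|B|<r$ do not contribute.
\end{proof}

The expansion could a priori be zero. We now find its first nonzero term.

\subsection{Translation functors}
Let $a\in\Z$. In a word of integers, regard each $a+1$ as a left bracket and each
$a$ as a right bracket. The operator $\tilde e_a$ changes the leftmost unmatched
$a+1$ into $a$, and is undefined if there is none. These operators preserve the
Robinson-Schensted shape. If no $\tilde e_a$ with $a,a+1\in\HH$ is defined on a word
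in the alphabet $\HH$, then the $i$-th row of its tableau consists of the $i$-th
smallest letter of $\HH$ (see \cite{LLT}).

Let $V$ be the natural $\gl_{2M}$-module. Let $\mathsf T_a$ be the summand of
$-\otimes V^*$ that changes one entry $a+1$ of the central character into $a$. On
numerators such as $N_M$ it acts by the operator
\[
\partial_a:\ \prod_px_p^{b_p}\longmapsto
\sum_{p:\,b_p=a+1}x_p^{-1}\prod_{p'}x_{p'}^{b_{p'}}.
\]
It is known that $\mathsf T_aL_M(\La)=0$ if $\tilde e_a\mu$ is undefined. Otherwise
its socle and its cosocle are both $L_M(\La')$, where $\La'$ is the weight with
sequence $\tilde e_a\mu$ (see \cite[Chapter 4]{BK}). If $a,a+1\in\HH$, then $\La'$
has the same level and shape as $\La$, and the same $d$ serves for it.

\begin{lem}\label{lem:trans}
If $a,a+1\in\HH$ and $\tilde e_a\mu$ is defined, then $\Q_{\La'}\asymp\Q_\La$.
\end{lem}

\begin{proof}
The statement on the socle gives a nonzero map $L_M(\La')\otimes V\to L_M(\La)$.
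Its source is generated by the product of the highest weight vector of $L_M(\La')$
and the lowest weight vector $u$ of $V$. So the map is nonzero on the irreducible
$\gl_{2M-2}$-module $L_{M-1}(\La')\otimes u$, and hence injective there. Thus, for
each weight $\nu$,
\begin{equation}\label{eq:mult}
\dim L(\La')_\nu\le\dim L(\La)_{\nu+\varepsilon_p}
\end{equation}
holds for all large $p$. The labels of $\La$ and $\La'$ vanish beyond $d$, so the
multiplicities are invariant under permutations of $I_+$. Therefore
\eqref{eq:mult} holds for every $p\in I_+$ with $\nu_p=0$.

Let $\nu$ be a weight of $L(\La')$, and let $N=\deg\nu-\deg\La'$ be the height of
$\La'-\nu$. For $i\ge d$ the $i$-th simple root occurs in $\La'-\nu$ with
coefficient $\sum_{p>i}\nu_p\ge0$. By permutation invariance, $\nu_p\ge0$ for all
$p\in I_+$. If $k$ of these coordinates are nonzero, it follows that
$N\ge k(k+1)/2$.

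Fix $A>0$ and consider the $\nu$ with $N\le Av^{-2}$. For them $k\le\sqrt{2A}/v$.
So the sum of $q^p$ over the $p\in I_+$ with $\nu_p=0$ is at least
$q^{d+1+k}/(1-q)\ge\delta/v$, with $\delta>0$ independent of $v$. Also a given
weight equals $\nu+\varepsilon_p$ for at most $\sqrt{2A}/v+1$ such pairs $(\nu,p)$.
Multiply \eqref{eq:mult} by $q^{\deg\nu+p}$ and sum over the pairs. We find that
these $\nu$ contribute $O(\Q_\La)$ to $\Q_{\La'}$.

The other $\nu$ contribute $O(e^{-A/2v}\Q_{\La'}(q^{1/2}))$. For large $A$ this
tends to zero, by Lemma~\ref{lem:exp}. Since $\Q_\La\ge q^{\deg\La}$, we get
$\Q_{\La'}=O(\Q_\La)$. The reverse bound follows in the same way from the map
$L_M(\La)\otimes V^*\to L_M(\La')$ onto the cosocle, with $I_-$ and
$-\varepsilon_p$ in place of $I_+$ and $\varepsilon_p$.
\end{proof}

Call $\La$ \emph{reduced} if $\tilde e_a\mu$ is undefined whenever $a,a+1\in\HH$.
For a finite set $P\subset\I$, let $x_P$ be the list of the $x_p$, $p\in P$, in
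increasing order of $p$.

\begin{lem}\label{lem:red}
If $\La$ is reduced, then
\begin{equation}\label{eq:red}
\ch L(\La)=\sum_P\Psi_P(x_P)\Delta(x_P)\prod_{p\in P}x_p^{1-d}R_p\cdot
\oint\Delta(z)^2\prod_{a=1}^s\frac{z_a^{1-d-c}E(z_a)}{\prod_{p\in P}(z_a-x_p)},
\end{equation}
where $P$ runs through the $r$-element subsets of $I_0\cup I_+$. The polynomial
$\Psi_P$ in $r$ variables depends only on $P\cap I_0$, and is antisymmetric in the
variables indexed by $P\cap I_+$. It is homogeneous of degree
$\sum_{k\ge1}\binom{\kappa_k}2$, and invariant under simultaneous translation of
its variables.
\end{lem}

\begin{proof}
The letters occurring in $(\mu_p)_{p\in I_0}$ are the $\kappa_0=2d-r$ smallest
elements of $\HH$. In a nonzero determinant of \eqref{eq:num} the unrestricted
columns have distinct exponents. Since $|B|\le r$, exactly $r$ columns are
restricted, all of them lie in $I_0$, and the unrestricted columns in $I_0$ use each
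of these letters once. The exponents of the restricted columns therefore form the
weight of the Young diagram with columns $\kappa_1,\kappa_2,\dots$.

Expanding the restricted columns in unit vectors gives $N_M=\sum_P\Phi_PY_P$. Here
$Y_P$ is the determinant whose columns in $I_0$ are the unit vectors at the points
of $P$ and the $\kappa_0$ monomial columns, in a fixed order. It is an alternant in
the $x_p$ with $p\notin P$. The factor $\Phi_P$ is a Laurent polynomial in $x_P$ of
the weight just described. The sets $S_j$ do not distinguish between points of
$I_+$. So $\Phi_P$ depends only on $P\cap I_0$, and it has the stated antisymmetry.

Let $a,a+1\in\HH$. Then $\partial_aY_P=0$, because $a$ is an exponent of $Y_P$
whenever $a+1$ is. Hence $\sum_P(\partial_a\Phi_P)Y_P=\partial_aN_M=0$. Fix $P$,
take $M$ large, and choose a monomial of $Y_P$ in which all exponents from $\HH$
are carried by $I_-$. Its product with a monomial of $\partial_a\Phi_P$ determines
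$P$, as the set of points of $I_0\cup I_+$ carrying an exponent from $\HH$. So it
cannot cancel against a term with another $P$, and $\partial_a\Phi_P=0$.

Thus $\Phi_P$ is a highest weight vector in $(\C^{\HH})^{\otimes r}$. By Schur-Weyl
duality it is a linear combination of the products
$\prod_{p\in P}x_p^{-d}\prod_{k\ge1}\Delta(x_{P_k})$, where $P=\bigsqcup P_k$ and
$|P_k|=\kappa_k$. So $\Phi_P\prod_{p\in P}x_p^d$ has all the properties required of
$\Psi_P$.

Now apply Lemma~\ref{lem:det} to $Y_P$, as in the proof of Theorem~\ref{th:char},
and delete the unit columns of the resulting matrix. The rows $[z^h]$ that remain
correspond to the $s$ largest elements $h_1,\dots,h_s$ of $\HH$. By \eqref{eq:lag}
and the Cauchy-Vandermonde determinant,
\[
\frac{Y_P}{D_M}=\pm\Delta(x_P)\prod_{p\in P}x_pR_p\cdot
\oint\Delta(z)\prod_{a=1}^s\frac{z_a^{-h_a}E(z_a)}{\prod_{p\in P}(z_a-x_p)},
\]
with a sign independent of $P$ and $M$. Symmetrizing the integrand replaces
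$\prod_az_a^{-h_a}$ by $\pm\Delta(z)\prod_az_a^{1-d-c}/s!$. Absorb the constant
into $\Psi_P$ and let $M\to\infty$.
\end{proof}

\subsection{The $q$-dimension of an $\ainf$-module of level $c$}

\begin{thm}\label{th:main}
For every integral weight $\La$ there is a positive rational number $C_\La$ such
that, as $q=e^{-v}\to1$,
\[
\Q_\La(q)\sim C_\La\,v^{\omega}(q)_\infty^{-s-2r},\qquad
\omega=\binom s2+\binom r2+\sum_{k\ge1}\binom{\kappa_k}2 .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:exp} it suffices to prove that
$\Q_\La\asymp v^\omega(q)_\infty^{-s-2r}$. Finitely many operators $\tilde e_a$
lead from $\La$ to a reduced weight. So by Lemma~\ref{lem:trans} we may assume that
$\La$ is reduced. For $\xi\in U$ put
\[
Z_v(\xi)=v^{-\omega}(q)_\infty^{s+2r}\,\ch L(\La)\big|_{x_p=q^{\xi_p}}.
\]
We show that $Z_v$ has a limit $Z$, that $Z$ is not identically zero, and that
$Z(\xi^0)>0$.

\emph{The limit.} Write $E(z)=\theta(z)\varrho(z)$, where $\varrho$ is a rational
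function. On the circles $|z|=q^{\pm D}$, both $\varrho$ and $1/\varrho$ are
bounded uniformly in $v$. Moreover $\varrho(-e^{\ii\sqrt v\alpha})\to1$. By
\eqref{eq:theta},
\[
\frac{\pi E(q^\zeta)}{v(q)_\infty^2}\longrightarrow
\mathcal E(\zeta):=\cos(\pi\zeta)\prod_{|p|<D}\frac{\zeta-\xi_p}{\zeta-p}
\]
locally uniformly in $\zeta$. Hence $(q)_\infty^2R_p\to-\pi/\mathcal E'(\xi_p)$ for
$|p|<D$.

In \eqref{eq:red} take $|z_a|=q^{-D}$, and group the terms according to
$P'=P\cap(-D,D)$. The summand is symmetric in the remaining $k=r-|P'|$ points and
vanishes when two of them coincide. So by \eqref{eq:H} the sum over these points is
$1/k!$ times an integral against $\prod_bE(w_b)^{-1}$ over $|w_b|=q^D$.

Apply \eqref{eq:z} and \eqref{eq:w}, and restrict to
$|\alpha_a|,|\beta_b|\le v^{-1/4}$ as in Lemma~\ref{lem:exp}. The polynomial
$\Psi_P\Delta$ is homogeneous and translation invariant, so it contributes the
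factor $v^{\omega-\binom s2}$. Likewise $\Delta(z)^2$ contributes $v^{\binom s2}$.
After these factors are removed, the integrand is bounded by a fixed polynomial
times the kernels. By dominated convergence $Z_v(\xi)$ tends to
\[
Z(\xi)=K_0\sum_{P'}\frac1{k!}\prod_{p\in P'}\frac{-\pi}{\mathcal E'(\xi_p)}
\int_{\mathbb R^k}(\Psi_P\Delta)(\xi_{P'},\zeta_1,\dots,\zeta_k)
\prod_{b=1}^k\frac{d\beta_b}{2\mathcal E(\zeta_b)},
\]
where $\zeta_b=D+\ii\beta_b$. The constant $K_0$ is $\pm2^{-rs}$ times the Gaussian
mean of $\Delta(\alpha)^2$, so it is nonzero.

\emph{The limit is not identically zero.} The last formula continues $Z$
meromorphically to complex $\xi_p$ ($|p|<D$) with $|\operatorname{Re}\xi_p|<D$. The
integrals are holomorphic there, and $\mathcal E'(\xi_p)$ is
$\prod_{p'\ne p,\,|p'|<D}(\xi_p-\xi_{p'})$ times a nowhere vanishing function.

Since $\ch L(\La)\ne0$, there is a set $P_0=\{p_1,\dots,p_r\}$ with
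$\Psi_{P_0}\ne0$. As $\Psi_{P_0}$ depends only on $P_0\cap I_0$, we may take
$P_0\subset(-d,D)$. Choose distinct $p_1',\dots,p_r'$ in $\I\cap(-D,-d)$. No $P'$
contains any $p_b'$. So the term of $P'$ has a pole along $\xi_{p_b}=\xi_{p_b'}$
only if $p_b\in P'$. Multiply $Z$ by $\prod_b(\xi_{p_b}-\xi_{p_b'})$ and set
$\xi_{p_b'}=\xi_{p_b}$ for all $b$, keeping the other coordinates generic. Only the
term $P'=P_0$ survives, and it is nonzero. Hence $Z$ is not identically zero on $U$.

\emph{Positivity.} The function $Z_v$ is a sum of exponentials of linear functions
of $\xi$, with nonnegative coefficients. Every $\xi\in U$ can be written as
$\tau\xi^0+(1-\tau)\xi'$ with $\xi'\in U$ and $0<\tau<1$. H\"older's inequality
gives, in the limit, $0\le Z(\xi)\le Z(\xi^0)^\tau Z(\xi')^{1-\tau}$. If $Z(\xi^0)$
were zero, $Z$ would vanish on $U$. So $Z(\xi^0)>0$, as required.
\end{proof}

\subsection{The limit of the $n$-point $\ainf$-functions}

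\begin{thm}\label{th:limit}
Formula \eqref{eq:limit} holds for every integral weight $\La$, every $n$, and all
nonzero real $u_1,\dots,u_n$.
\end{thm}

\begin{proof}
Let $\mathbb E_\La$ be the expectation for the probability measure
$\dim L(\La)_\nu\,q^{\deg\nu}/\Q_\La$ on weights. We compare it with a product
measure. The modules in Lemma~\ref{lem:free} lie in $s$ fermionic Fock spaces, for
which we put $i=0$, and $r$ spaces $\F^{-1}[i]$. A basis vector of one of these
spaces is given by occupation numbers $n_p$, and its weight is
$\sum_p\sgn(p-i)n_p\varepsilon_p$ plus a constant. Give it probability proportional
to $q^{\sum|p-i|n_p}$, independently in the $s+r$ spaces, and let $\mathbb E$ be
the expectation. The $n_p$ are then independent Bernoulli or geometric variables.

On a subspace of fixed charge, $\sum|p-i|n_p$ differs from the degree by a
constant. The normalizing factor is $\theta(-1)^s\theta(1)^{-r}$, which is at most
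$(q)_\infty^{-s-2r}$ times a power of $1/v$. By Lemma~\ref{lem:free} and
Theorem~\ref{th:main}, there is therefore a constant $K$ such that
\begin{equation}\label{eq:dom}
\mathbb E_\La Y\le v^{-K}\,\mathbb EY
\end{equation}
for small $v$ and every nonnegative function $Y$ of the weight.

Let $t=e^{\ii vu}$, and put
\[
X=\ii v\sum_p(t^p-1)\nu_p+\frac{\ii vc}{t^{1/2}-t^{-1/2}} .
\]
The charge is constant on $L(\La)$, so there $X$ differs from the eigenvalue of
$\ii v\A(t)$ by a constant which is $O(v)$. Under $\mathbb E$, the $m$-th cumulant
of $n_p$ is $O(q^{|p|}(1-q^{|p|})^{-m})$. Also $|t^p-1|=O(1-q^{|p|})$. So for
$m\ge2$ the $m$-th cumulants of the real and imaginary parts of $X$ are
$O(v^{m-1})$, and hence $\mathbb E|X-\mathbb EX|^{2m}=O(v^m)$. By \eqref{eq:dom}
with $m>K$, all moments of $|X-\mathbb EX|$ under $\mathbb E_\La$ tend to zero.

Finally $\mathbb EX$ is a Riemann sum, and it tends to
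\[
\frac cu-2\int_0^\infty\Big(\frac s{e^x+1}+\frac r{e^x-1}\Big)\sin(ux)\,dx
=\frac{\pi(s-r\cosh\pi u)}{\sinh\pi u}.
\]
H\"older's inequality now gives the limit of the expectation of a product of $n$
such variables, which is \eqref{eq:limit}.
\end{proof}

\subsection{The reduction from level $-l$ to level $-1$}

\begin{thm}\label{th:iff}
Let $\La$ be an integral weight of level $-l<0$. Then $r\ge l$, and the following
are equivalent.
\begin{itemize}
\item[(i)] $r=l$.
\item[(ii)] $L(\La)$ is a subquotient of a tensor product of $l$ bosonic Fock
modules.
\item[(iii)] $\mathbf A_\La$ is a finite linear combination of products of $l$
functions $\mathbf A_{\La'}$ of bosonic Fock modules, with integer coefficients
independent of $n$.
\item[(iv)] $\Q_\La$ is a finite linear combination over $\C(q^{1/2})$ of products
of $l$ $q$-dimensions of bosonic Fock modules.
\end{itemize}
\end{thm}

\begin{proof}
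We have $r-l=s\ge0$. Assume (i). Then (ii) is Lemma~\ref{lem:free}. In a nonzero
determinant of \eqref{eq:char}, the columns $z^{\mu_j}$ are distinct unit vectors
supported on the $2d-l$ rows indexed by $\HH$. Since $|B|\le l$, there are exactly
$2d-l$ of them, and $k=0$. So the determinant equals
$\pm\det(H_{S_j}(\mu_j+m))$, where $1\le m\le l$ and $j$ runs through the $l$
restricted columns. By \eqref{eq:H} and \eqref{eq:spec} this gives (iii). Taking
$n=0$ in (iii) gives (iv).

The $q$-dimension of a bosonic Fock module is $O((q)_\infty^{-2})$, by \eqref{eq:H}
and \eqref{eq:w}. So either of (ii) and (iv) implies that $(q)_\infty^{2l}\Q_\La$
is bounded by a power of $1/v$. By Theorem~\ref{th:main} this forces $3r-l\le2l$,
which is (i).
\end{proof}

\begin{rem}
The modules in the Fock space of $l$ pairs of bosonic ghosts satisfy (ii), and so
do the modules $L(-\La_{i_1}-\cdots-\La_{i_l})$. On a tensor product $\A(t)$ acts
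as a sum over the factors. Accordingly, the product in (iii) distributes the points
$t_1,\dots,t_n$ among the $l$ factors in all possible ways. The products of
$n$-point functions in \cite[Theorem 2.5]{CTW} have to be read in this sense.
\end{rem}

\end{document}
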